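\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{que}[thm]{Question}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\og}{\overline{\mathfrak{g}}}
\newcommand{\oM}{\overline{M}}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Cen}{C}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}
\title[Detecting the rank of compact $p$-adic Lie groups]{Detecting the
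  rank of compact $p$-adic Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $G$ be a $p$-adic analytic pro-$p$ group of rank $r$, and let $F$
  be a powerful open normal subgroup of $G$.  Conte and Klopsch showed
  that the finite group $G/F^{p^j}$ has rank $r$ for $j = 2r+1$, and
  asked how small $j$ can be taken.  We prove that $j=4$ suffices
  whenever $p$ is odd.  For $p=2$ no constant suffices, and the correct
  order of magnitude is $\log r$.

  The case $p=2$ rests on a structure theorem: a $d$-maximal finite
  $2$-group $G$ has nilpotency class at most $\log_2 d(G) + 11$.  This
  is optimal up to the additive constant.  We also prove Kahn's
  conjecture of 1991, from which the interest in such groups arose: the
  Stiefel--Whitney classes of the regular representation of a finite
  $2$-group of rank $r$ vanish in all positive degrees below $2^{r-1}$.
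\end{abstract}

\keywords{compact $p$-adic Lie group, rank, powerful $p$-group,
  $d$-maximal group, Stiefel--Whitney class}

\subjclass[2020]{20E18, 22E20, 20D15, 20J06}

\maketitle

\section{Introduction}

Through the work of Lazard~\cite{La65} and of Lubotzky and
Mann~\cite{LuMa87}, compact $p$-adic Lie groups can be recognised by
counting generators: they are the profinite groups with an open pro-$p$
subgroup of finite rank.  Here the \emph{rank} $\rk(G)$ is the supremum
of the generator numbers $d(H)$ of the closed subgroups $H$ of $G$.
The \emph{$p$-rank} $\rk_p(G)$ is the rank of a Sylow pro-$p$ subgroup.
Our reference for the general theory is~\cite{DiDuMaSe99}.

The definition of the rank involves all subgroups at once, and one
would like to read it off from less.  Klopsch~\cite{Kl11} proved that
$\rk_p(G) = \dim(G)$, if $p$ is odd and the compact $p$-adic Lie group
$G$ has no non-trivial finite normal subgroup.  Without such
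hypotheses one turns to finite quotients.  A finitely generated
powerful pro-$p$ group $F$ satisfies $\rk(F) = \rk(F/F^p)$, by a basic
theorem in \cite{LuMa87}, and every compact $p$-adic Lie group $G$ has
an open normal subgroup $F$ of this kind.  We call
$$
j(G,F) := \min \{ j \geq 0 \mid \rk_p(G/F^{p^j}) = \rk_p(G) \}
$$
the \emph{depth} of the pair $(G,F)$.  In their work on the first-order
axiomatisability of rank and dimension, Conte and
Klopsch~\cite[Theorem~2.1]{CoKl24} established the bound $j(G,F) \leq 2
\rk_p(G) + 1$.  They observed that even the bound $1$ had not been
ruled out, and they raised the following problem.

\begin{que}\label{que:depth}
  How large can $j(G,F)$ be?  In particular, is it bounded
  independently of the rank?
\end{que}

The answer depends on the parity of $p$.

\begin{thm}\label{thm:A}
  Let $G$ be a compact $p$-adic Lie group with $r := \rk_p(G) \geq 1$,
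  and let $F$ be a powerful open normal pro-$p$ subgroup of $G$.  Then
  $$
  j(G,F) \leq
  \begin{cases}
    4 & \text{if $p$ is odd,} \\
    2 \lfloor \log_2 r \rfloor + 26 & \text{if $p=2$.}
  \end{cases}
  $$
  If $F$ is abelian, both bounds can be halved.  For $p=2$ there are
  pairs $(G,F)$, with $F$ abelian and $r$ arbitrarily large, such that
  $j(G,F) > \log_2 r$.
\end{thm}

It is also shown in \cite{CoKl24} that a pro-$p$ group of rank $r$
keeps its rank modulo the iterated Frattini subgroup $\Phi^j(G)$ for $j
= 2r + \lceil \log_2 r \rceil + 2$, and finding smaller canonical
quotients with this property is left as an open problem.
Theorem~\ref{thm:A} yields the right order of magnitude.

\begin{cor}\label{cor:frattini}
  Let $G$ be a pro-$p$ group of finite rank $r \geq 1$.  Then
  $\rk(G/\Phi^j(G)) = r$ for $j = \lceil \log_2 r \rceil + 5$ if $p$ is
  odd, and for $j = 3 \lceil \log_2 r \rceil + 27$ if $p=2$.
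\end{cor}

A finite $p$-group $G$ is \emph{$d$-maximal} if all its proper
subgroups $H$ satisfy $d(H) < d(G)$.  The rank of a finite $p$-group is
always attained on such a subgroup.  For odd $p$, these groups have
class at most $2$, by results of Laffey~\cite{La73} and
Kahn~\cite{Ka91}.  The lack of a corresponding description for $p=2$
was singled out in \cite{Kl11} as an obstacle to understanding the rank
of $2$-adic Lie groups.  Minh~\cite{Mi96} found a $d$-maximal $2$-group
of class $3$.  Aiech, Zekraoui and Guerboussa conjectured that the
class is bounded in terms of the number of generators, and asked
whether it can be arbitrarily large; see \cite[Section~5]{AiZeGu23} and
\cite[Question~1.2]{LuSaSt24}.  The proof of Theorem~\ref{thm:A}
requires the true rate of growth, which turns out to be logarithmic.

\begin{thm}\label{thm:B}
  Let $G \neq 1$ be a $d$-maximal finite $2$-group.  Then $G$ has
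  nilpotency class at most $\lfloor \log_2 d(G) \rfloor + 11$ and
  exponent at most $2^{11} d(G)$.
\end{thm}

\begin{rem}\label{rem:examples}
  The following examples show how close these results are to being
  optimal.

  (1) Let $G = \langle y \rangle \ltimes F$, where $F = \langle x
  \rangle \times \langle z \rangle \cong C_{p^2} \times C_p$, $y^p =
  1$, $[x,y] = z$ and $[z,y]=1$.  Then $\langle x^p,y,z \rangle$
  requires $3$ generators, while the non-abelian group $G/F^p$ of order
  $p^3$ has rank $2$.  Thus, for odd $p$ and abelian $F$, the bound $2$
  is exact.

  (2) Let $E$ be elementary abelian of order $2^m \geq 2$, let $F =
  \Z_2 E$ be its group ring, and put $G = E \ltimes F$ and $r = 2^m+m$.
  The elements $s_\chi = \sum_{g \in E} \chi(g) g$, for $\chi \in
  \Hom(E,\{\pm 1\})$, span a lattice $R \supseteq 2^m F$ such that $E$
  acts trivially on $R/2R$.  Hence $\rk(G) = d(E \ltimes R) = r$, and
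  $G/2^{m+1}F$ has rank $r$ as well.

  Suppose that $H \leq G/2^jF$ satisfies $d(H) = r$, and let
  $\Lambda/2^jF$ be its intersection with $F/2^jF$.  Then $H$ maps onto
  $E$, and $\Lambda/2^jF$ requires $2^m$ generators as an $E$-module.
  Thus $2^jF \subseteq 2\Lambda$, and $E$ acts trivially on
  $\Lambda/2\Lambda$.  The latter means that $\Lambda$ is stable under
  the idempotents $(1 \pm g)/2$, $g \in E$, and hence under their
  products $2^{-m} s_\chi$.  Therefore $2^{j-1-m} s_\chi \in \Lambda
  \subseteq F$, and we conclude that $j(G,F) = m+1 > \log_2 r$.
  Moreover, a minimal such $H$ for $j = m+1$ is $d$-maximal and has an
  element of order $2^{m+1}$.  By \eqref{equ:kahn} below, its class
  exceeds $\log_2 d(H)$.  So only the additive constant in the class
  bound of Theorem~\ref{thm:B} can be improved.

  (3) The group $G = C_p \wr C_{p^n}$ has rank $p^n$ or $p^n+1$.
  Identify its base group with $\F_p[X]/(X^{p^n})$ so that a generator
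  of the top group acts as $1+X$.  By induction, $\Phi^j(G)$ contains
  the ideal generated by $X^{1 + p + \dots + p^{j-1}}$, whence
  $\rk(G/\Phi^j(G)) \leq p^j$.  Thus the logarithm in
  Corollary~\ref{cor:frattini} is needed for every $p$.
\end{rem}

Kahn was led to $d$-maximal $2$-groups by another way of detecting the
rank, through the Stiefel--Whitney classes $w_i(\R G) \in H^i(G,\F_2)$
of the regular representation.  For a finite $2$-group $G \neq 1$ he
defined $\nu(G) := \min \{ n \geq 1 \mid w_{2^{n-1}}(\R G) \neq 0 \}$,
conjectured that $\nu(G) \geq d(G)$, and reduced this conjecture to
$d$-maximal groups; see \cite{Ka91,Mi96}.  It is recorded as open in
\cite[Conjecture~1.2]{AiZeGu23}.  We prove it by a different reduction,
which does not depend on Theorem~\ref{thm:B}.

\begin{thm}\label{thm:C}
  Let $G$ be a finite group with $r := \rk_2(G) \geq 1$.  Then $w_i(\R
  G) = 0$ for $0 < i < 2^{r-1}$.  In particular, every finite $2$-group
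  $G \neq 1$ satisfies $d(G) \leq \rk(G) \leq \nu(G)$.
\end{thm}

Equality holds for elementary abelian $2$-groups.  By contrast, we have
not determined the best constants in Theorems~\ref{thm:A}
and~\ref{thm:B}.

\begin{que}
  Is $j(G,F) \leq 2$ whenever $p$ is odd?  Does every $d$-maximal
  finite $2$-group $G \neq 1$ have class at most $\log_2 d(G) + 1$?
\end{que}

As in \cite{CoKl24}, the proof of Theorem~\ref{thm:A} passes to abelian
sections of $F$.  There we use a variant of Thompson's replacement
argument~\cite{Th69}, with the number of generators in place of the
order of an abelian subgroup.  This settles the odd primes, and for
$p=2$ it leads, by duality, to a $d$-maximal group.  The proof of
Theorem~\ref{thm:B} takes place in Lazard's graded Lie algebra with its
squaring operator.  The identities involved are truncated relatives of
those for the Bockstein closed quadratic maps of Pakianathan and
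Yal\c{c}{\i}n~\cite{PaYa07}.  Our use of the Frobenius map is a
quantitative form of Serre's argument~\cite{Se65} that ideals closed
under Steenrod operations define unions of rational subspaces.
Theorem~\ref{thm:C} combines Clifford theory with two detection
theorems of Quillen~\cite{Qu71a,Qu71b}.

\smallskip

\noindent \textit{Notation.}  Subgroups of profinite groups are closed,
and generation is meant topologically.  We write $G^n$ for the subgroup
generated by the $n$th powers in $G$, and $\gamma_i(G)$ for the terms
of the lower central series.  The Frattini series is given by
$\Phi^0(G) = G$ and $\Phi^{j+1}(G) = \Phi(\Phi^j(G))$.  Abelian normal
subgroups are written additively when they are regarded as modules.
Unless indicated otherwise, cohomology has coefficients in $\F_2$.


\section{A replacement argument}

Let $G$ be a finite $p$-group and $A$ an abelian normal subgroup.  A
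\emph{witness} is a subgroup $H \leq G$ with $d(H) = \rk(G)$.  We say
that the pair $(G,A)$ is \emph{reduced} if every witness $H$ satisfies
$HA = G$ and $A \cap \Phi(H) = 1$.

\begin{lem}\label{lem:replace}
  Let $(G,A)$ be reduced.  Then $G = P \ltimes A$ for a $d$-maximal
  subgroup $P$, and there is an elementary abelian subgroup $B \leq
  \Cen_A(P)$ such that $d(P) + d(B) = \rk(G)$ and $[A_0,P] \leq B$,
  where
  $$
  A_0 :=
  \begin{cases}
    A & \text{if $p$ is odd,} \\
    \{ x \in A \mid 2x \in B \} & \text{if $p=2$.}
  \end{cases}
  $$
\end{lem}

\begin{proof}
  Let $H$ be a minimal witness and $B := H \cap A$.  Since $B \cap
  \Phi(H) = 1$, the group $B$ is elementary abelian and $H = P \times
  B$ for some subgroup $P$.  Then $G = P \ltimes A$, and $P$ is
  $d$-maximal by the minimality of $H$.  The subgroup $\{ g \in P \mid
  g^p \in [P,P] \}$ requires at least $d(P)$ generators and thus equals
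  $P$.  Hence $R := \Phi(H) = \Phi(P) = [P,P]$.

  Regard $A$ as a right $\Z P$-module, and let $I$ be the augmentation
  ideal.  Assume that $A_0 I \not\subseteq B$.  As $I$ acts
  nilpotently, there is an $x \in A_0$ with $xI \not\subseteq B$ and
  $xI^2 \subseteq B$.  Put $A_1 := xI + B$.  The map $P \to A_1/B$, $h
  \mapsto x(h-1) + B$, is a surjective homomorphism.  Its kernel $C$
  satisfies $R \leq C < P$, and $H^* := C \ltimes A_1$ has the same
  order as $H$.  We show that
  $$
  \Phi(H^*) = \Phi(C) \ltimes (pA_1 + [A_1,C])
  $$
  has order at most $\lvert R \rvert$.  Then $H^*$ is a witness with
  $H^*A \neq G$, a contradiction.

  Since $BI = 0$, the map $\psi \colon C \to B$, $c \mapsto x(c-1)$, is
  a homomorphism, and therefore $\Phi(C) \leq R \cap \ker \psi$.  For
  $h \in P$ and $c \in C$ we have $x(c-1)(h-1) = 0$, so that
  $$
  x(h-1)(c-1) = x(hc-ch) = x(hch^{-1}c^{-1} - 1)ch \in \psi(R).
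  $$
  If $p=2$, then $px(h-1) = 0$, because $x \in A_0$.  If $p$ is odd,
  then $xI^3 = 0$ and $pxI^2 = 0$ give $px(h-1) = x(h^p-1) \in
  \psi(R)$.  In both cases $pA_1 + [A_1,C] \subseteq \psi(R)$, and thus
  $\lvert \Phi(H^*) \rvert \leq \lvert R \cap \ker \psi \rvert \,
  \lvert \psi(R) \rvert = \lvert R \rvert$.
\end{proof}


\section{Bounding the class of a $d$-maximal $2$-group}

In this section we prove Theorem~\ref{thm:B}.  Let $G \neq 1$ be a
$d$-maximal finite $2$-group of class $c$, and put $d := d(G)$.  By a
theorem of Kahn~\cite{Ka97}, in the form given in \cite[Lemma~2.1 and
Corollary~1.7]{AiZeGu23},
\begin{equation}\label{equ:kahn}
  \gamma_{i+1}(G) = \gamma_i(G)^2 = G^{2^i} \qquad \text{for all $i
    \geq 1$.}
\end{equation}
In particular $G$ has exponent $2^c$, and it suffices to bound $c$.  We
put $t := \lfloor \log_2 d \rfloor$ and $e := c-5$.  For a
contradiction, we assume throughout the section that $c \geq t+12$,
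that is,
\begin{equation}\label{equ:assume}
  t + 5 \leq e-2.
\end{equation}

Let $L = \bigoplus_i L_i$, with $L_i = \gamma_i(G)/\gamma_{i+1}(G)$, be
the associated Lie algebra over $\F_2$, and write $V := L_1$ and $M :=
L_2$.  Squaring induces a quadratic map $q \colon V \to M$, with
$q(u+v) = q(u) + q(v) + [u,v]$, and linear maps $\sigma \colon L_i \to
L_{i+1}$ for $i \geq 2$.  By \eqref{equ:kahn}, the values of $q$ span
$M$ and the maps $\sigma$ are surjective.  The identity $[g^2,h] =
[g,h][g,h,g][g,h]$ yields
\begin{equation}\label{equ:lazard}
  [\sigma x,y] = \sigma [x,y], \qquad
  [q(u),y] = \sigma [u,y] + [u,[u,y]]
\end{equation}
for $u \in V$, $y \in L$ and $x \in L_i$ with $i \geq 2$.  We aim to
contradict the following lemma.

\begin{lem}\label{lem:codim}
  Let $U \subseteq V$ and $S \subsetneq M$ be subspaces such that $q(U)
  \subseteq S$.  Then $\dim V/U > \dim M/S$.  In particular, $\dim M <
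  d$.
\end{lem}

\begin{proof}
  Since $q(V)$ spans $M$, the pre-image of $U$ in $G$ is a proper
  subgroup.  Its quotient by the pre-image of $S$ is elementary abelian
  of rank $\dim U + \dim M/S$, and this number must be less than $d$.
\end{proof}

First we fold $L$ into the space $\fg := V \oplus M$.  Using linear
sections of $\sigma \colon M \to L_3$ and $\sigma^2 \colon M \to L_4$,
we define an alternating bilinear product $\fg \times \fg \to M$ such
that
$$
\sigma^{a+b-2}(xy) = [x,y] \qquad \text{for $x \in L_a$, $y \in L_b$
  and $a,b \in \{1,2\}$.}
$$
Fix a linear form $\lambda \neq 0$ on $M$ which factors through
$\sigma^{c-2} \colon M \to L_c$.  We obtain a descending chain of
subspaces by setting $M_s := M$ for $s \leq 0$ and
$$
M_{s+1} := \{ x \in \ker \lambda \mid Vx \subseteq M_s \} \qquad
\text{for $s \geq 0$.}
$$

\begin{lem}\label{lem:filtration}
  Let $x,y,z \in \fg$ and $u \in V$, and let $a,b,s \in \Z$ with $s
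  \leq e$.
  \begin{enumerate}
  \item[(1)] Both $x(yz) + y(xz) + (xy)z$ and $u(uz) + uz + q(u)z$ lie
    in $M_e$.
  \item[(2)] If $s \leq b-2$, then $\fg M_b \subseteq M_s$.
  \item[(3)] If $s \leq a+b-4$, then $M_a M_b \subseteq M_s$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Let $K_i$ be the kernel of $\sigma^i$ on $M$.  Then $K_{c-2}
  \subseteq M_1$, and $V K_i \subseteq K_{i+1}$ by \eqref{equ:lazard}.
  Descending induction gives $K_i \subseteq M_{c-1-i}$, in particular
  $K_4 \subseteq M_e$.  For (1) we may take $x,y,z$ homogeneous, say of
  total degree $n \leq 6$.  Then $\sigma^{n-2}(x(yz)) = [x,[y,z]]$, and
  the Jacobi identity puts the first expression into $K_4$.  In the
  same way, \eqref{equ:lazard} puts the second one into $K_2$.

  Since $V M_b \subseteq M_{b-1}$ and $q(V)$ spans $M$, claim (2)
  follows from (1).  We prove (3) by induction on $s$, the case $s \leq
  0$ being trivial.  If $a \leq 2$ or $b \leq 2$, then (2) applies.
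  Otherwise let $x \in M_a$ and $y \in M_b$.  By (2) we have $xy \in
  M_1 = \ker \lambda$.  By (1) and induction, $u(xy) \in (ux)y + x(uy)
  + M_e \subseteq M_{s-1}$ for all $u \in V$.  Hence $xy \in M_s$.
\end{proof}

Next we enlarge $V$ by elements which serve as square roots of the
elements of $M_5$.  They make the final dimension count possible.  We
use bars for reduction modulo $M_e$ and keep the name $q$ for the
induced map $V \to \oM$.  Fix a linear section $\og \to \fg$ which is
the identity on $V$, and define $g \cdot g' \in \oM$ for $g,g' \in \og$
by lifting, multiplying and reducing.  By Lemma~\ref{lem:filtration}(2),
any other lifts give the same result modulo $\oM_{e-2}$.  From now on,
\emph{the symbol $\equiv$ denotes congruence modulo $\oM_{e-2}$}.  Thus
the two expressions in Lemma~\ref{lem:filtration}(1), formed in $\og$,
are $\equiv 0$.

Let $x \in M_5$.  By Lemma~\ref{lem:filtration}(3), multiplication by
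$x$ induces an endomorphism $Z_x$ of $\og$ which maps each term of the
chain
\begin{equation}\label{equ:flag}
  \og \supseteq \oM_0 \supseteq \oM_1 \supseteq \dots \supseteq \oM_e = 0
\end{equation}
into the next.  We have $M_5 M_5 \subseteq M_5$ and $[Z_x,Z_y] =
Z_{xy}$, so that $\fa := \{ Z_x \mid x \in M_5 \}$ is a Lie algebra.
If $Z_x = 0$, then $Vx \subseteq M_e$ and thus $x \in M_{e+1} \subseteq
M_e$.  Hence there is a surjective linear map
$$
\iota \colon \fa \to \oM_5, \qquad Z_x \mapsto \overline{x}.
$$

For a Lie subalgebra $\fa'$ of $\fa$, let $\fn(\fa')$ be the linear
span of the operators $Z^{2^i}$, where $Z \in \fa'$ and $i \geq 0$.
From $[Y^2,Y'] = [Y,[Y,Y']]$ we see that $[\fn(\fa'),\fn(\fa')]
\subseteq \fa'$.  Therefore $Y \mapsto Y^2+Y$ induces a linear map
$\fn(\fa') \to \fn(\fa')/\fa'$.  Its kernel $\fb(\fa')$ satisfies
\begin{equation}\label{equ:roots}
  \dim \fb(\fa') \geq \dim \fa'.
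\end{equation}
We abbreviate $\fn := \fn(\fa)$ and $\fb := \fb(\fa)$.

\begin{lem}\label{lem:operators}
  Let $Y \in \fn$, $Z \in \fa$, $g,g' \in \og$ and $u \in V$.  Then
  \begin{enumerate}
  \item[(a)] $Y(g \cdot g') \equiv Y(g) \cdot g' + g \cdot Y(g')$;
  \item[(b)] $Y(u + q(u)) \equiv u \cdot Y(u)$;
  \item[(c)] $\iota [Y,Z] = Y(\iota Z)$;
  \item[(d)] $Z(g) \equiv (\iota Z) \cdot g$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Claim (d) holds by the definitions.  For $Y \in \fa$, claims (a),
  (b), (c) restate Lemma~\ref{lem:filtration}(1).  They are linear in
  $Y$, so it remains to pass from $Y$ to $Y^2$.  Note that $Y$
  preserves $\oM_{e-2}$.  For (a) and (c) one applies the respective
  identity twice.  For (b) we have $Y^2(u+q(u)) \equiv Y(u \cdot Y(u))
  \equiv u \cdot Y^2(u)$, by (a) and because $Y(u) \cdot Y(u) = 0$.
\end{proof}

We extend the product to an alternating one on $\og \oplus \fn$, with
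values in $\oM$, by $Y \cdot g := Y(g)$ and $Y \cdot Y' := \iota
[Y,Y']$.  On $V^+ := V \oplus \fb$ we define an extension of $q$ by
$$
q^+ \colon V^+ \to \oM, \qquad q^+(u+Y) := q(u) + Y(u) + \iota(Y^2+Y).
$$
This map is quadratic, with $q^+(v+w) = q^+(v) + q^+(w) + v \cdot w$.

\begin{lem}\label{lem:extended}
  Let $v \in V^+$, $g \in \og \oplus \fb$ and $x,y \in \oM$.  Then
  \begin{enumerate}
  \item[(1)] $v \cdot (x \cdot y) \equiv (v \cdot x) \cdot y + x \cdot
    (v \cdot y)$;
  \item[(2)] $\Theta(v,g) := v \cdot (v \cdot g) + v \cdot g + q^+(v)
    \cdot g \equiv 0$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Letters refer to Lemma~\ref{lem:operators}.  Claim (1) follows from
  Lemma~\ref{lem:filtration}(1) and (a).  For (2) write $v = u+Y$ with
  $u \in V$ and $Y \in \fb$.  Then $\Theta(v,g) = \Theta(u,g) +
  \Theta(Y,g) + J$, where
  $$
  J := u \cdot (Y \cdot g) + Y(u \cdot g) + Y(u) \cdot g.
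  $$
  If $g \in \og$, the three summands are $\equiv 0$ by
  Lemma~\ref{lem:filtration}(1), by (d) and by (a), respectively.  Now
  let $g = Y' \in \fb$.  Then $\Theta(u,Y') \equiv 0$ by (b), and (c)
  gives
  $$
  \Theta(Y,Y') = \iota \big( [Y,[Y,Y']] + [Y,Y'] + [Y',Y^2+Y] \big) = 0.
  $$
  Finally, $J = u \cdot \iota[Y,Y'] + [Y,Y'](u) \equiv 0$ by (d).
\end{proof}

Let $k$ be an algebraic closure of $\F_2$.  A subscript $k$ indicates
extension of scalars, and $\varphi$ is the Frobenius map, which squares
the coordinates with respect to any $\F_2$-basis.  A quadratic form
with coefficients in $\F_2$ is determined by its values at
$\F_2$-points.  Thus $q^+$ extends uniquely to a homogeneous quadratic
map $V^+_k \to \oM_k$, and Lemma~\ref{lem:extended}(2) becomes
\begin{equation}\label{equ:frobenius}
  v \cdot (v \cdot g) + \varphi(v) \cdot g + q^+(v) \cdot g \equiv 0
  \qquad \text{for $v \in V^+_k$, $g \in (\og \oplus \fb)_k$.}
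\end{equation}
Let $X$ be an irreducible component of the zero set of $q^+$ in
$V^+_k$.  It is a cone, and
\begin{equation}\label{equ:krull}
  \dim X \geq \dim V^+ - \dim \oM.
\end{equation}
Let $E$ be the smallest subspace of $V^+$ with $X \subseteq E_k$.  The
next lemma is the source of the logarithm in Theorem~\ref{thm:B}.

\begin{lem}\label{lem:serre}
  Let $S$ be the largest subspace of $\oM_5$ with $E \cdot S \subseteq
  S$.  Then $S$ contains $\oM_{e-2}$, $q^+(E)$ and $S \cdot S$.
\end{lem}

\begin{proof}
  As $X$ is irreducible and $E$ is finite, some $v \in X$ lies outside
  $E'_k$ for every proper subspace $E'$ of $E$.  The vectors $v_i :=
  \varphi^i(v)$, $i \geq 0$, are zeros of $q^+$.  Their span is
  $\varphi$-stable, hence defined over $\F_2$, hence equal to $E_k$.

  Let $D_i$ be the endomorphism $x \mapsto v_i \cdot x$ of $\oM_k$, and
  let $Q_s$ be the space of linear forms on $\oM_k$ which vanish on
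  $\oM_s$.  Then $Q_s D_i \subseteq Q_{s+1}$ for $s < e$.  By
  \eqref{equ:frobenius}, every $\mu \in Q_{e-2}$ satisfies
  \begin{equation}\label{equ:carry}
    \mu D_i^2 = \mu D_{i+1} \qquad \text{and} \qquad
    (\mu D_i)(v_i \cdot v_j) = \mu(v_{i+1} \cdot v_j).
  \end{equation}

  Let $\mu \in Q_5$, and let $0 \leq n < d$ have binary expansion $n =
  2^{i_1} + \dots + 2^{i_s}$ with $i_1 > \dots > i_s$.  Since $2^s \leq
  n+1 \leq d$, we have $s \leq t$.  By \eqref{equ:assume}, the product
  $\mu D_{i_1} \cdots D_{i_s}$ and all its initial segments lie in
  $Q_{e-2}$.  We claim that
  $$
  \mu D_0^n = \mu D_{i_1} \cdots D_{i_s}.
  $$
  Indeed, to pass from $n$ to $n+1$ one appends a factor $D_0$ and
  replaces $D_0D_0$ by $D_1$, then $D_1D_1$ by $D_2$, and so on, as
  long as there is a carry.  Each step is an instance of the first
  identity in \eqref{equ:carry}.

  Thus $W := \sum_{n<d} Q_5 D_0^n$ is contained in $Q_{e-2}$.  Since
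  $\dim \oM < d$, the Cayley--Hamilton theorem shows that $WD_0
  \subseteq W$.  By the first identity in \eqref{equ:carry}, $WD_i
  \subseteq W$ for all $i$.  Starting from $v_j \cdot v_j = 0$, the
  second identity shows inductively that $W$ annihilates $v_i \cdot
  v_j$ for all $i \geq j$.  Hence $W$ annihilates $q^+(E_k)$.

  The common kernel of $W$ in $\oM$ is therefore an $E$-stable subspace
  of $\oM_5$ which contains $\oM_{e-2}$ and $q^+(E)$.  So $S$ contains
  these as well.  By Lemma~\ref{lem:extended}(1), the subspace of
  $\oM_5$ spanned by $S$ and $S \cdot S$ is $E$-stable, and thus equal
  to $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
  Let $S$ be as in Lemma~\ref{lem:serre}.  By
  Lemma~\ref{lem:operators}(c) and (d), the space $\fa' :=
  \iota^{-1}(S)$ is a Lie subalgebra of $\fa$ whose elements preserve
  $S$.  Put $\fb' := \fb(\fa') \subseteq \fb$ and $E^* := E + \fb'$.

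  We claim that $q^+(E^*) \subseteq S$.  Let $w \in E$.  The same two
  identities give $Z \cdot w \equiv w \cdot \iota Z \in S$ for $Z \in
  \fa'$, and $Y^2 \cdot w = Y(Y \cdot w)$ for $Y \in \fn$.  Hence $Y
  \cdot w \in S$ for all $Y \in \fn(\fa')$.  For $Y \in \fb'$ it
  follows that
  $$
  q^+(w+Y) = q^+(w) + Y \cdot w + \iota(Y^2+Y) \in S.
  $$

  Next we estimate $\dim E^*$.  Put $\kappa := \dim \ker \iota$.  On
  $\fb_k$ the map $q^+$ is the composite of $\iota$ with the quadratic
  map $\wp \colon \fb_k \to \fa_k$, $Y \mapsto Y^2 + \varphi(Y)$.  If
  $\wp(Y) = 0$, then $\varphi^i(Y) = Y^{2^i}$ for all $i$.  As $Y$ maps
  each term of \eqref{equ:flag} into the next, it is nilpotent, and so
  $Y = 0$.  On the cone $X \cap \fb'_k$ the map $\wp$ takes values in
  $(\ker \iota)_k$.  Thus $\kappa$ homogeneous equations cut this cone
  down to the origin, and its dimension is at most $\kappa$.
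  Intersecting $X$ and $\fb'_k$ inside $E^*_k$, we obtain
  $$
  \dim X + \dim \fb' - \dim E^* \leq \dim (X \cap \fb'_k) \leq \kappa.
  $$
  By \eqref{equ:roots} we have $\dim \fb' \geq \dim S + \kappa$.
  Together with \eqref{equ:krull} this yields $\dim V^+/E^* \leq \dim
  \oM/S$.

  Consequently $U := E^* \cap V$ satisfies $\dim V/U \leq \dim \oM/S$,
  and $q(U)$ lies in the pre-image of $S$ in $M$.  This pre-image is
  contained in $\ker \lambda \neq M$, in contradiction to
  Lemma~\ref{lem:codim}.
\end{proof}


\section{Bounding the depth}

\begin{pro}\label{pro:abelian}
  Let $G$ be a finite $p$-group of rank at most $r$, where $r \geq 1$,
  and let $A$ be an abelian normal subgroup.  Put $\delta := 2$ if $p$
  is odd, and $\delta := \lfloor \log_2 r \rfloor + 13$ if $p=2$.  Then
  $\rk(G/A^{p^\delta}) = \rk(G)$.
\end{pro}

\begin{proof}
  We use induction on $\lvert G \rvert$.  Let $H$ be a witness.  If $HA
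  \neq G$, we apply induction to $HA$.  If $HA = G$, then $A \cap
  \Phi(H)$ is normal in $G$, and factoring it out preserves the rank.
  So induction applies again, unless this subgroup is trivial.  We may
  therefore suppose that $(G,A)$ is reduced, and we take $P$ and $B$
  from Lemma~\ref{lem:replace}.  It suffices to find a subgroup $K$ of
  $A$ such that
  \begin{equation}\label{equ:K}
    B + p^{\delta-1} A \subseteq K \qquad \text{and} \qquad [K,P]
    \subseteq pK.
  \end{equation}
  For then $d(P \ltimes K) = d(P) + d(K) \geq \rk(G)$, and $\Phi(P
  \ltimes K)$ contains $p^\delta A$.  If $p$ is odd, then $[pA,P]
  \subseteq pB = 0$, and $K := B + pA$ will do.

  Now let $p=2$, and consider the dual module $M := \Hom(A/B,\Q/\Z)$.
  As $P$ fixes every element of order $2$ in $A/B$, it acts trivially
  on $M/2M$.  Thus $\Gamma := P \ltimes M$ satisfies $d(\Gamma) = d(P)
  + d(M) \leq 2r$.  Let $\Delta \leq \Gamma$ be minimal subject to
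  $d(\Delta) \geq d(\Gamma)$, and put $N := \Delta \cap M$.  Then
  $\Delta$ is $d$-maximal.  Since $P$ is $d$-maximal, too, we have
  $$
  d(\Delta) \leq d(\Delta M/M) + d(N/[N,\Delta]) \leq d(P) + d(M).
  $$
  Equality holds throughout.  Hence $d(\Delta) \leq 2r$, $\Delta M =
  \Gamma$, $d(N) = d(M)$ and $[N,P] \subseteq 2N$.  By
  Theorem~\ref{thm:B}, applied to $\Delta$, we have $2^{\delta-1} N =
  0$.

  Let $K/B$ be the annihilator of $N$ in $A/B$, so that $N$ is the dual
  of $A/K$.  Then $2^{\delta-1} A \subseteq K$.  Since $N$ contains all
  elements of order $2$ in $M$, we have $K \subseteq 2A + B$.  Since
  $[N,P] \subseteq 2N$, the group $P$ fixes every element of order $2$
  in $A/K$.  Let $x = 2a+b \in K$, where $a \in A$ and $b \in B$, and
  let $h \in P$.  Then $2a \in K$, hence $a(h-1) \in K$, and $x(h-1) =
  2a(h-1) \in 2K$.  This establishes \eqref{equ:K}.
\end{proof}

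\begin{proof}[Proof of Theorem~\ref{thm:A}]
  Passing to a Sylow subgroup, we may suppose that $G$ is a pro-$p$
  group.  As $F$ is powerful and finitely generated, the groups $F_i :=
  F^{p^i} = \Phi^i(F)$ form a base of neighbourhoods of $1$ and satisfy
  $F_i^{p^n} = F_{i+n}$ and $[F_i,F_i] \leq F_{2i+1}$; see
  \cite[Proposition~1.16 and Theorem~3.6]{DiDuMaSe99}.  In particular,
  $\rk(G/F_i) = r$ for all large $i$.

  Let $\delta$ be as in Proposition~\ref{pro:abelian}, and let $i \geq
  2\delta$.  Then $F_{i-\delta}/F_{i+1}$ is an abelian normal subgroup
  of $G/F_{i+1}$, and the proposition gives $\rk(G/F_{i+1}) =
  \rk(G/F_i)$.  Hence $j(G,F) \leq 2\delta$.  If $F$ is abelian, the
  same reasoning applies to all $i \geq \delta$.  The last assertion of
  the theorem was proved in Remark~\ref{rem:examples}(2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:frattini}]
  The subgroup $F := \Phi^{\lceil \log_2 r \rceil + 1}(G)$ is powerful;
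  see \cite[Chapter~2, Exercise~6]{DiDuMaSe99} and the proof of
  \cite[Corollary~2.2]{CoKl24}.  Apply Theorem~\ref{thm:A} to $(G,F)$.
\end{proof}


\section{A short proof of Kahn's conjecture}

Let $n \geq 1$.  We say that a real representation $\rho$ of a compact
Lie group is \emph{$n$-trivial} if $2^n$ divides $\dim \rho$ and
$w_i(\rho) = 0$ for $0 < i < 2^n$.  For $n \leq 0$ every representation
counts as $n$-trivial.  A complex representation is $n$-trivial if the
underlying real one is.  The property is inherited by direct sums and
pull-backs.  If $\rho$ is $n$-trivial, then $\rho \oplus \rho$ is
$(n+1)$-trivial, because $w(\rho \oplus \rho) = \sum_i w_i(\rho)^2$.

The next lemma is the reason for Kahn's observation~\cite{Ka91} that
$\nu$ does not decrease on passing to overgroups.

\begin{lem}\label{lem:induce}
  Let $H$ be a subgroup of a finite $2$-group $G$.  If $\rho$ is an
  $n$-trivial real representation of $H$, then $\Ind_H^G \rho$ is
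  $n$-trivial.
\end{lem}

\begin{proof}
  We may suppose that $n \geq 1$ and $\lvert G:H \rvert = 2$.  Then
  $\Ind_H^G \rho$ is the pull-back, along the standard embedding $G \to
  H \wr C_2$, of the natural representation of $H \wr C_2$ on two
  copies of $\rho$.  The cohomology of $H \wr C_2$ is detected by
  restriction to the base group $H \times H$ and to the diagonal
  subgroup $H \times C_2$; see \cite[Proposition~3.1]{Qu71a}.  On the
  former we obtain a sum of two pull-backs of $\rho$.  On the latter we
  obtain $\rho \oplus (\rho \otimes \varepsilon)$, where $\varepsilon$
  is the sign character of $C_2$.  The class
  $$
  w(\rho \otimes \varepsilon) = \sum\nolimits_i w_i(\rho) \, (1 +
  w_1(\varepsilon))^{\dim \rho - i}
  $$
  has no terms in positive degrees below $2^n$, since $2^n$ divides
  $\dim \rho$.  Thus both restrictions are $n$-trivial.
\end{proof}

Let $V = \F_2^d$, and let $\Pi_d$ be the group of all transformations
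$$
e_v \mapsto \pm (-1)^{\chi(v)} e_{u+v} \qquad (u \in V, \; \chi \in
\Hom(V,\F_2))
$$
of the space $\R^V$ with basis $e_v$, $v \in V$.  It is the central
product of $d$ dihedral groups of order $8$.  We write $\T$ for the
group of complex scalars of absolute value~$1$.

\begin{lem}\label{lem:pauli}
  The representation $\R^V$ of $\Pi_d$ is $(d-1)$-trivial, and the
  representation $\C^V$ of $\T \Pi_d$ is $d$-trivial.
\end{lem}

\begin{proof}
  We may suppose that $d \geq 1$.  The first claim is due to
  Quillen~\cite[Section~5]{Qu71b}, who shows that the cohomology of
  $\Pi_d$ is detected by its maximal elementary abelian subgroups.
  These have the form $\{\pm 1\} \times E$ with $\lvert E \rvert =
  2^d$.  As the character of $\R^V$ vanishes outside $\{\pm 1\}$, the
  restriction of $\R^V$ is $\varepsilon \otimes \R E$, where
  $\varepsilon$ is the sign character of $\{\pm 1\}$.  The polynomial
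  $f(X) = \prod_{x \in H^1(E)} (X+x)$ involves only the powers
  $X^{2^i}$.  Hence
  $$
  w(\varepsilon \otimes \R E) = f(1 + w_1(\varepsilon)) = f(1) +
  f(w_1(\varepsilon))
  $$
  has terms only in the degrees $2^d - 2^i$ and $2^d$.

  With respect to the real basis $e_v$, $\sqrt{-1}\,e_v$ of $\C^V$, the
  group $\Pi' := \langle \sqrt{-1} \rangle \Pi_d$ is a subgroup of
  $\Pi_{d+1}$.  So $\C^V$ is $d$-trivial as a representation of $\Pi'$.
  Define a character $\theta$ of $\T \Pi_d$ by $\theta(zg) = z^2$ for
  $z \in \T$ and $g \in \Pi_d$.  Then $\Pi' = \ker \theta^2$, and the
  map of classifying spaces $B\Pi' \to B(\T \Pi_d)$ is a circle bundle
  with Euler class $2c_1(\theta)$.  By the Gysin sequence it is
  injective on cohomology modulo $2$.  The second claim follows.
\end{proof}

\begin{pro}\label{pro:clifford}
  Let $C \leq N$ be normal subgroups of a finite $2$-group $G$ such
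  that $G/N$ is elementary abelian of order $2^d$.  Let $\lambda$ be a
  $G$-invariant one-dimensional representation of $C$ over $K \in
  \{\R,\C\}$.  Then $\Ind_C^G \lambda$ is $(d-1)$-trivial if $K = \R$,
  and $d$-trivial if $K = \C$.
\end{pro}

\begin{proof}
  We prove both assertions together, by induction on $\lvert N:C
  \rvert$.  First suppose that $C = N$, and identify $G/N$ with $V$.
  Then $\Ind_C^G \lambda$ is a twisted group algebra of $V$ over $K$,
  on which $G$ acts by left multiplication.  The defining cocycle takes
  values in $\{\pm 1\}$ or in $\T$, respectively.  Now $H^2(V,\F_2)$ is
  spanned by products of classes of degree $1$, and it maps onto
  $H^2(V,\T)$, because the latter group is annihilated by $2$.  After
  rescaling the basis we thus have $e_u e_v = (-1)^{\beta(u,v)}
  e_{u+v}$ for a bilinear form $\beta$.  So $G$ acts through $\Pi_d$ or
  $\T \Pi_d$, respectively, and Lemma~\ref{lem:pauli} applies.

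  Now suppose that $C < N$, and choose $C_1 \trianglelefteq G$ with $C
  < C_1 \leq N$ and $\lvert C_1 : C \rvert = 2$.  Since $C_1 / \ker
  \lambda$ is abelian, $\lambda$ has exactly two extensions $\mu,\mu'
  \colon C_1 \to \T$.  The stabiliser $H$ of $\mu$ in $G$ contains
  $C_1$ and has index at most $2$.  Hence $H/(H \cap N)$ is elementary
  abelian of order at least $2^{d-1}$, and the induction hypothesis
  applies to the normal subgroups $C_1 \leq H \cap N$ of $H$.

  Suppose that $\mu$ takes values in $K$.  Then so does $\mu'$, and
  $$
  \Ind_C^G \lambda \cong \Ind_{C_1}^G \mu \oplus \Ind_{C_1}^G \mu'.
  $$
  Put $n := d-1$ if $K = \R$, and $n := d$ if $K = \C$.  If $H = G$,
  both summands are $n$-trivial by induction.  If $H \neq G$, then
  $\mu$ and $\mu'$ are conjugate, and both summands are isomorphic to
  $\rho := \Ind_H^G \Ind_{C_1}^H \mu$.  By induction and
  Lemma~\ref{lem:induce}, $\rho$ is $(n-1)$-trivial, so that $\rho
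  \oplus \rho$ is $n$-trivial.

  It remains to treat the case where $K = \R$ and $\mu$ is not real.
  Then $\mu' = \overline{\mu}$, and $\Ind_C^G \lambda$ is the real
  representation underlying $\Ind_H^G \Ind_{C_1}^H \mu$.  It is
  $(d-1)$-trivial by the induction hypothesis over $\C$ and
  Lemma~\ref{lem:induce}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
  Let $S$ be a Sylow $2$-subgroup of $G$, and choose $H \leq S$ with
  $d(H) = r$.  Proposition~\ref{pro:clifford}, applied to $H$ with $C =
  1$ and $N = \Phi(H)$, shows that $\R H$ is $(r-1)$-trivial.  By
  Lemma~\ref{lem:induce}, so is $\R S$.  The restriction of $\R G$ to
  $S$ is a sum of copies of $\R S$, and restriction from $G$ to $S$ is
  injective on cohomology.  Hence $w_i(\R G) = 0$ for $0 < i <
  2^{r-1}$.
\end{proof}


\end{document}
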